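# Asymptotic Optimality in the Byzantine CEO Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Byzantine CEO problem, a decoder estimates a source from the rate-limited messages of many agents, an unknown fraction $\beta<1/2$ of whom are traitors. Kosut and Tong posed a quadratic Gaussian version and a discrete version, and in both they left a gap between upper and lower bounds at large sum rate $R$. We close both gaps. In the Gaussian case with observation noise variance $\sigma_N^2$, the optimal distortion is asymptotic to
$$\frac{\sigma_N^2}{2R}\max\left\{\frac{1+3\beta}{1-\beta},\ \frac1{1-2\beta}\right\}.$$
The Singleton-type bound, which charges two agents per traitor, is therefore tight exactly when $\beta\ge1/3$. In the discrete case with a strictly positive observation channel, we obtain a single-letter formula for the error exponent. The converses adapt the reverse attack that Huang, Huang, and Lin introduced for Byzantine change detection. The matching Gaussian code uses rare reports from one small common codebook.

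## I. Introduction

In the CEO problem [1], agents observe independently corrupted copies of a source and describe them separately to a decoder under a sum-rate constraint $R$. With many agents, the error probability for a discrete source decays exponentially in $R$ [1]. The mean squared error for a Gaussian source decays as $\sigma_N^2/(2R)$ [2], [3]. Kosut and Tong [4]–[7] asked what happens when a fraction $\beta$ of the agents are controlled by an adversary. Their bounds leave two questions open:

1. What is the constant in the $1/R$ decay of the Gaussian distortion?
2. What is the error exponent for a discrete source?

We approach both through the converse of Huang, Huang, and Lin [8] for Byzantine quickest change detection. With $M$ compromised sensors, they let a genie vouch for all but $2M$ sensors. The compromised sensors run the honest rule on data with the two hypotheses swapped, and the analysis is symmetrized over the unknown identities. In the CEO problem there is no fixed pair of hypotheses to swap. We instead swap the source sequence with a second sequence that has the same posterior law given some of the messages.

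Our first contribution answers the first question. Here the second sequence is the mirror image of the source under the posterior. With the genie, this attack gives the factor $1/(1-2\beta)$. Without the genie, it can be made statistically invisible and gives the factor $(1+3\beta)/(1-\beta)$. We construct a code that meets the larger factor for every $\beta$.

Our second contribution answers the second question. The reverse attack reduces the problem to one in which $2M$ randomly chosen agents are erased. We find the exponent of that problem and achieve it by permuting the agents' test channels over time.

### A. Organization

Section II states the problem, and Section III reviews earlier work. Sections IV and V treat the Gaussian and discrete cases. Supporting lemmas are proved in the appendices.

### B. Notational conventions

Logarithms are natural, $[L]=\{1,\dots,L\}$, and $C_A=(C_i)_{i\in A}$. We write $f\sim g$ if $f/g\to1$. Throughout, $0<\beta<1/2$ and
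$$\delta=1-2\beta,\qquad \kappa(\beta)=\max\left\{\frac4{1-\beta}-3,\ \frac1{1-2\beta}\right\}.$$

## II. Problem formulation

The tuples $(X(t),Y_1(t),\dots,Y_L(t))$, $t\in[n]$, are i.i.d., and the $Y_i(t)$ are conditionally i.i.d. given $X(t)$. Agent $i$ maps $Y_i^n$, possibly with private randomness, to a message $C_i$ taking at most $e^{nR_i}$ values, where $\sum_iR_i\le R$. The decoder outputs $\hat X^n=f(C_{[L]})$.

An unknown set of at most $M$ agents are traitors. They know the code, the source, all observations, and the honest messages, and they may send anything. The distortion of a code is its expected per-letter distortion, maximized over traitor sets and strategies. Let $D(R,L,M)$ be the infimum over $n$ and over codes. The number of agents can be optimized or sent to infinity, and we treat both conventions:
$$D^*(R)=\inf_L D(R,L,\lceil\beta L\rceil),\qquad D^\infty(R)=\limsup_{L\to\infty}D(R,L,\lceil\beta L\rceil).$$

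### A. The quadratic Gaussian problem

Here $X$ is $\mathcal N(0,\sigma_X^2)$ and $Y_i=X+N_i$, with independent $\mathcal N(0,\sigma_N^2)$ noises. The distortion is squared error.

### B. The discrete problem

Here $X$ and $Y_i$ have finite alphabets of size at least two, with laws $p(x)>0$ and $W(y|x)>0$. The distortion is Hamming distortion.

## III. Prior work

### A. The quadratic Gaussian problem

Kosut and Tong [6], [7] gave a quantize-and-bin inner bound and a Singleton-type outer bound. These determine the constant in the $1/R$ decay to within a factor of at most 4. We know of no later improvement. Recent work on Byzantine distributed computation [11], surveyed in [12], places no constraint on the rates.

### B. The discrete problem

For the traitors considered here, upper and lower bounds on the exponent appear in [4], [5], [7]. For weaker traitors who cannot see the honest messages, [5] gives an exact but uncomputable characterization.

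### C. Techniques

Confusing two groups of $M$ agents is classical and already underlies the outer bounds of Kosut and Tong. The symmetrization in [8] builds on Chen and Wang [9]. Our binning step and our discrete decoder follow the subset-consistency approach of [4], [21]. Fan, Kosut, and Wagner [10] used graphs of failed inner-product checks for packet-error coding. Other borrowed tools are credited where they appear.

## IV. The quadratic Gaussian Byzantine CEO problem

### A. Main results of this section

**Theorem IV.1 (Tight converse).** Let $b=M/L\in(0,1/2)$. Suppose a code has sum rate $R$ and distortion $D\le\sigma_X^2$, and put $\theta=1-\sqrt D/\sigma_X$. Then
$$D\ge\frac1{\sigma_X^{-2}+2(1-2b)R/\sigma_N^2},\tag{1}$$
$$D\ge\frac{(1+b\theta)^2}{\sigma_X^{-2}+2(1-b)R/\sigma_N^2}+\frac{b\theta^2\sigma_N^2}{2R}.\tag{2}$$
If $2M\ge L$, every code has $D\ge\sigma_X^2$.

Inequality (1) is a Singleton-type bound in the spirit of [6]. Inequality (2) and the following theorem are new.

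**Theorem IV.2 (Achievability).** For every $q>0$,
$$R>\frac{\sigma_N^2}{2\sigma_X^2}\,q+\frac{\log(1+q)}{2\delta}\quad\Longrightarrow\quad D^\infty(R)\le\frac{\kappa(\beta)\sigma_X^2}{q}.$$

The right sides of (1) and (2) increase with $b$, and $\theta\to1$ as $D\to0$. Since $D^*\le D^\infty$, the two theorems give the following.

**Corollary IV.1.** As $R\to\infty$,
$$D^*(R)\sim D^\infty(R)\sim\frac{\sigma_N^2}{2R}\max\left\{\frac{1+3\beta}{1-\beta},\ \frac1{1-2\beta}\right\}.$$

### B. Proof of the converse

In this subsection $X$ denotes the whole vector $X^n$.

#### 1) The reverse attack

The following lemma holds for any source and any per-letter average distortion $\Delta$.

**Lemma IV.1.** Partition $[L]$ into $A,S_1,S_2$ with $|S_1|,|S_2|\le M$, and let the agents in $A$ be honest. Generate $X'$ from $(X,C_A)$ so that $(X,X',C_A)$ and $(X',X,C_A)$ have the same law. For a code of distortion $D$, there is a jointly distributed $\hat X$ with $\mathbb E\Delta(X,\hat X)\le D$ and $\mathbb E\Delta(X',\hat X)\le D$.

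*Proof.* Let the agents in $S_2$ simulate fresh observations of $X'$ and encode them honestly. The joint law is
$$P(x,x',c_A)\,P(c_{S_1}|x)\,P(c_{S_2}|x').$$
By the assumed symmetry, the same law arises when $X'$ is the source and $S_1$ mounts the attack. The distortion guarantee applies to both readings. ∎

The set $A$ is honest in both readings, so it plays the role of the set revealed by the genie in [8]. To place $X'$ far from $X$, we use the next lemma, proved in Appendix A.

**Lemma IV.2 (Mirror map).** Let $X$ have density $p=\varphi g$ on $\mathbb R^n$, where $\varphi$ is a Gaussian density and $g$ is positive, smooth, and bounded, with bounded gradient. Put $\rho=-\nabla\log p$, and assume $\mathbb E\|\rho(X)\|^2<\infty$. There is a $p$-preserving involution $T$ such that
$$\mathbb E\langle X,\rho(X)\rangle=n,\qquad \mathbb E\langle T(X),\rho(X)\rangle\le-n.$$

#### 2) Scores of the honest system

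Suppose that all agents are honest. Define
$$\psi_i(x)=\nabla_x\log P(C_i|x)=\sigma_N^{-2}\,\mathbb E[N_i\mid C_i,X=x].$$
Given $X$, the vectors $\psi_i(X)$ are independent with mean zero. A law with mean $v$ has divergence at least $\|v\|^2/(2\sigma_N^2)$ from $\mathcal N(0,\sigma_N^2I)$. This gives the bound of Barnes and Özgür [13]:
$$\mathbb E\|\psi_i(X)\|^2\le\frac{2I(N_i;C_i|X)}{\sigma_N^2}\le\frac{2nR_i}{\sigma_N^2}.\tag{3}$$

The posterior of $X$ given $C_A$ has negative score $\rho_A(x)=x/\sigma_X^2-\sum_{i\in A}\psi_i(x)$. Hence
$$\mathbb E\|\rho_A(X)\|^2\le n\Big(\sigma_X^{-2}+2\sigma_N^{-2}\sum_{i\in A}R_i\Big).\tag{4}$$
Each $P(c_i|x)$ is a Gaussian smoothing of a $[0,1]$-valued function, so Lemma IV.2 applies to this posterior. Call its mirror map $T_A$. It depends on $C_A$.

Put $a_i=\mathbb E\langle f,\psi_i(X)\rangle/n$, where $f=f(C_{[L]})$. Since $\rho_{[L]}(X)$ has mean zero given $C_{[L]}$,
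$$\sum_ia_i=\frac{\mathbb E\langle f,X\rangle}{n\sigma_X^2}\ge\theta.\tag{5}$$
The inequality follows from Cauchy–Schwarz, because the code has distortion at most $D$ when nobody attacks.

#### 3) The genie-aided bound

Choose $A,S_1,S_2$ uniformly with $|S_1|=|S_2|=M$, and let $X'=T_A(X)$. Since $T_A$ is a measure-preserving involution, Lemma IV.1 applies and gives $\mathbb E\|X-X'\|^2\le4nD$. Lemma IV.2 gives
$$\mathbb E\langle X-X',\rho_A(X)\rangle\ge2n.$$
Cauchy–Schwarz and (4), averaged over $A$, now yield (1). If $2M\ge L$, the same argument with $A=\emptyset$ yields $D\ge\sigma_X^2$.

#### 4) Establishing the converse without the genie

Choose the traitor set $S$ uniformly among sets of size $M$, and let $H=[L]\setminus S$. The traitors encode fresh observations of $X'=T_H(X)$. For each $S$, the pair $(X',C_{[L]})$ then has the all-honest law, and $X=T_H(X')$.

Put $\rho=\rho_H(X')$ and $\psi=\sum_{i\in S}\psi_i(X')$. Given $(S,X',C_H)$, the vector $\psi$ has mean zero. It is therefore orthogonal in $L^2$ to both $X$ and $\rho$. By the equality in (5),
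$$\mathbb E[\langle f,\rho\rangle\mid S]=\mathbb E[\langle f,\psi\rangle\mid S]=n\sum_{i\in S}a_i.$$
Averaging over $S$ and using Lemma IV.2, we obtain
$$\mathbb E\langle f-X,\rho\rangle\ge n(1+b\theta),\qquad \mathbb E\langle f-X,\psi\rangle\ge nb\theta.$$
By (3) and (4),
$$\mathbb E\|\rho\|^2\le n\big(\sigma_X^{-2}+2(1-b)R/\sigma_N^2\big),\qquad \mathbb E\|\psi\|^2\le2nbR/\sigma_N^2.$$
Bessel's inequality for the orthogonal pair $\rho,\psi$, together with $\mathbb E\|f-X\|^2\le nD$, gives (2). ∎

### C. Proof of the achievability

Both of our schemes deliver test-channel outputs through the following lemma, proved in Appendix A.

**Lemma IV.3 (Robust binning).** Let $\mathbf J=(J_1,\dots,J_L)$ be finite-valued, exchangeable, and independent of the sources. Let each $U_i$ be drawn independently from a channel $Q(\cdot|Y_i,J_i)$ with a finite output alphabet. Suppose that $k=L-2M\ge1$ and
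$$R>L\,I(Y_1;U_1|X,J_1)+\frac Lk\,I(X;U_{[L]}|\mathbf J).$$
Then there are codes of sum rate $R$ with public randomness, along a sequence $n\to\infty$, such that:

1. $\mathbf J^n$ is public, and $U_i^n$ is a function of $Y_i^n$ and the public randomness. All sequences have the i.i.d. joint law specified above.
2. On an event of probability tending to one, the decoder's outputs satisfy $\hat U_i^n=U_i^n$ for every honest $i$, for all traitor sets and all traitor messages.

Our distortion bounds will hold on such events for all attacks simultaneously. The public randomness can therefore be fixed to a good value, even though the traitors know it.

By scaling, take $\sigma_X=1$ and write $\sigma=\sigma_N$. We group the source into blocks of length $d$ and treat each block as one letter. In this subsection and Appendix B, the inner product on $\mathbb R^d$ is normalized by $1/d$.

#### 1) Local rule: rare reports from a common codebook

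Fix $m>0$ and $s>\sigma^2$. Let $p(u|y)$, $p(u|x)$, and $p(u)$ be the densities of $\mathcal N(y,(s-\sigma^2)I)$, $\mathcal N(x,sI)$, and $\mathcal N(0,(1+s)I)$. All agents use one codebook $\mathcal C=(u_1,\dots,u_K)$, where
$$K=\lceil\exp(d\iota+d^{2/3})\rceil,\qquad \iota=\tfrac12\log(1+1/s).$$
An agent that observes $y$ reports index $j$ with probability
$$Q(j|y)=\frac m{LK}\,\frac{p(u_j|y)}{p(u_j)},$$
and otherwise outputs the silent symbol $0$. For a fixed codebook, this is a valid channel once $L$ is large. Given $X=x$, an agent reports with probability $mZ(x)/L$, where
$$Z(x)=\frac1K\sum_j\frac{p(u_j|x)}{p(u_j)}.$$

Let $\mathbf j=(j_1,\dots,j_N)$ list the nonzero symbols among $U_1,\dots,U_L$. These are the reports that would be made if all agents were honest. Put $\eta=d^{-1/4}$. Call a block *typical* if the following hold.

* **(T1)** For all $l,l'\in[N]$, the quantities $\|X\|^2$, $\langle X,u_{j_l}\rangle$, and $\langle u_{j_l},u_{j_{l'}}\rangle-s\mathbf 1\{l=l'\}$ are within $\eta$ of $1$.
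* **(T2)** For every unlisted codeword $u$ and every nonempty $B\subseteq[N]$, the projection of $u$ onto $\mathrm{span}\{X,\sum_{l\in B}u_{j_l}\}$ has squared norm at most $(\frac1{1+s}+\eta)\|u\|^2$.

Property (T2) is what restrains the traitors, since it applies to every other codeword they could send.

**Lemma IV.4.** Fix $\varepsilon>0$ and put
$$R_0=\frac m2\log\frac s{s-\sigma^2}+\frac1{2\delta}\log\Big(1+\frac ms\Big).$$
For all large $d$ there is a codebook such that, for all large $L$:

1. $L\,I(Y_1;U_1|X)+\delta^{-1}I(X;U_{[L]})\le(1+\varepsilon)dR_0$;
2. $\mathbb E|Z(X)-1|\le m^{-1/2}$;
3. a block is typical with probability at least $1-\varepsilon$.

*Proof.* See Appendix B. ∎

We send the symbols $U_i$ using Lemma IV.3 with constant $\mathbf J$. For large $L$, a sum rate of $(1+2\varepsilon)R_0$ per source symbol suffices.

#### 2) Global rule: screening the agents

Let $N_A$ be the number of reports received from a set $A$ of agents in a block. Call $A$ *regular* if the average of $|N_A-m|A|/L|$ over all blocks is at most $3\sqrt m$.

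If $A$ is honest, then $N_A$ is binomial given $X$, and $\mathbb EZ(X)=1$. Hence
$$\mathbb E\big|N_A-m|A|/L\big|\le\sqrt m+m\,\mathbb E|Z(X)-1|\le2\sqrt m.$$
As the number of blocks grows, every set of honest agents is therefore regular with probability tending to one.

The decoder chooses a maximal family of disjoint regular sets, each of size at least $\varepsilon L$. It listens only to their union $\Omega$. The family has at most $1/\varepsilon$ members. By maximality, fewer than $\varepsilon L$ honest agents lie outside $\Omega$.

Put $N_+=(1+\varepsilon)m$ and $N_-=(1-\beta-3\varepsilon)m$, with $\varepsilon$ small enough that $N_->N_+/2$. Apply Markov's inequality to $\Omega$ and to its honest part. In all but a fraction $6/(\varepsilon^2\sqrt m)$ of the blocks,
$$\Omega\text{ supplies at most }N_+\text{ reports, of which at least }N_-\text{ are honest.}\tag{6}$$

#### 3) Global rule: weighting the reports

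In each block, the decoder forms a graph. Its vertices are the reports from $\Omega$ whose codewords have squared norm within $\eta$ of $1+s$. Two vertices are adjacent if the inner product of their codewords differs from $1$ by more than $\eta$. Write $\Gamma(i)$ for the neighborhood of vertex $i$, and $u^{(i)}$ for its codeword.

**Lemma IV.5 (Weights).** Let a graph have at most $N_+$ vertices, and let $N_->N_+/2$. Call an independent set *admissible* if it has at least $N_-$ vertices, and suppose one exists. There is a probability vector $w$, supported on an independent set, such that every admissible $H$ satisfies
$$\sum_iw_i^2+4\sum_{i\notin H,\ w_i>0}\frac{w_i}{|H\setminus\Gamma(i)|}\le\max\left\{\frac4{N_-}-\frac3{N_+},\ \frac1{2N_--N_+}\right\}.\tag{7}$$

*Proof.* See Appendix C. ∎

The decoder computes $\hat x=\sum_iw_iu^{(i)}$ and projects it onto the ball $\{\|x\|\le2\}$. If the hypotheses of the lemma fail, it outputs $0$.

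#### 4) Performance analysis

Consider a typical block with source $x$ in which (6) holds. By (T1), the honest reports from $\Omega$ form an admissible set $H$. Below, constants in terms involving $\eta$ depend only on $m$ and $s$.

Put $\lambda_i=1-\langle u^{(i)},x\rangle$. Since the support of $w$ is independent,
$$\|\hat x-x\|^2=s\sum_iw_i^2+2\sum_iw_i\lambda_i+O(\eta).\tag{8}$$
If $u^{(i)}$ is listed, and in particular if $i\in H$, then $|\lambda_i|\le\eta$.

Now let $u^{(i)}$ be unlisted, with $w_i>0$. Put $B=H\setminus\Gamma(i)$ and $\xi=|B|^{-1}\sum_{l\in B}u^{(l)}-x$. By (T1) and the definition of adjacency,
$$\langle x,\xi\rangle=O(\eta),\qquad\|\xi\|^2=\frac s{|B|}+O(\eta),\qquad\langle u^{(i)},\xi\rangle=\lambda_i+O(\eta).$$
Thus (T2) gives $(1-\lambda_i)^2+\lambda_i^2|B|/s\le1+O(\eta)$, and so
$$\lambda_i\le\frac{2s}{|H\setminus\Gamma(i)|}+O(\sqrt\eta).$$
Substituting this into (8) and applying (7), we obtain
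$$\|\hat x-x\|^2\le\frac sm\big(\kappa(\beta)+O(\varepsilon)\big)+O(\sqrt\eta).$$
The final projection does not increase this error.

Set $m=qs$, and take $s$ so large that $6/(\varepsilon^2\sqrt m)\le\varepsilon$. With probability tending to one, at most a fraction $3\varepsilon$ of the blocks are atypical or violate (6), whatever the attack. The error in any block is at most $(\|X\|+2)^2$, which has a bounded second moment. By Cauchy–Schwarz, these blocks and the exceptional event contribute $O(\sqrt\varepsilon)$ to the distortion.

We choose the parameters in the order $\varepsilon,s,d,L,n$. Since $R_0\to\sigma^2q/2+\log(1+q)/(2\delta)$ as $s\to\infty$, Theorem IV.2 follows. ∎

## V. The discrete Byzantine CEO problem

### A. Main results of this section

A *design* consists of a finite-valued $J$, independent of $(X,Y)$, and a channel $Q(u|y,j)$ with a finite output alphabet. Let $P(u|x,j)=\sum_yW(y|x)Q(u|y,j)$. For $x\ne x'$, $\lambda\in[0,1]$, $\tau\in\mathbb R$, and $\gamma\in(0,1)$, put
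$$\chi_j(\lambda)=\sum_uP(u|x,j)^\lambda P(u|x',j)^{1-\lambda},$$
$$\Phi^{x,x'}_\gamma(\lambda,\tau)=\gamma\tau-\mathbb E\log\big(1-\gamma+\gamma e^\tau\chi_J(\lambda)\big).$$
With suprema over designs satisfying $I(Y;U|X,J)>0$, define
$$E^*=\sup\frac{\min_{x\ne x'}\max_{\lambda,\tau}\Phi^{x,x'}_\delta(\lambda,\tau)}{I(Y;U|X,J)},\qquad E^\infty=\sup\frac{\min_{x\ne x'}\max_\lambda\Phi^{x,x'}_\delta(\lambda,0)}{I(Y;U|X,J)}.$$
Both are finite, as shown in Appendix D.

**Theorem V.1.** The error exponents are
$$\lim_{R\to\infty}\frac{-\log D^*(R)}R=E^*,\qquad\lim_{R\to\infty}\frac{-\log D^\infty(R)}R=E^\infty.$$

**Remark V.1.** The traitor-free exponent $E_0$ of [1] is obtained by replacing $\Phi_\delta$ with $\mathbb E[-\log\chi_J]$. Concavity of the logarithm gives $E^\infty\le E^*\le\delta E_0$. For a binary source, a constant $J$ suffices for $E_0$. Taking $\tau=-\log\chi_J$ then gives $E^*=\delta E_0$.

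### B. Proof of the converse

#### 1) The reverse attack

Take a code of distortion $D$ with $M=\lceil\beta L\rceil$. Choose $A$ uniformly among sets of size $k=L-2M$. Draw $X'^n$ from the posterior of $X^n$ given $C_A$, conditionally independently of $X^n$. Lemma IV.1 and the triangle inequality give
$$2D\ge\frac1n\sum_t\mathbb P\big(X(t)\ne X'(t)\big).\tag{9}$$
If $k\le0$, taking $A=\emptyset$ bounds $D$ below by a positive constant. We may therefore assume $1\le k\le\delta L$.

#### 2) The genie-aided one-shot problem

The variable $X'(t)$ is a randomized estimate of $X(t)$ from $(A,C_A)$. Its error probability is at least that of the optimal estimate which also knows $X^{\setminus t}=(X(t'))_{t'\ne t}$.

Given $t$ and the value of $X^{\setminus t}$, the messages $C_i$ are outputs of independent channels $Q_i$ with inputs $Y_i(t)$. Let $r$ be the sum over $i$ of $I(Y_i(t);C_i|X(t))$ under this conditioning. The letters of $Y_i^n$ are independent given $X^n$, so
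$$\sum_tI(Y_i(t);C_i|X^n)\le I(Y_i^n;C_i|X^n)\le nR_i.$$
For uniform $t$, we therefore have $\mathbb Er\le R$ and $\mathbb P(r\le R+1)\ge1/(R+1)$.

**Lemma V.1.** Consider one source letter, and channels $Q_1,\dots,Q_L$ with outputs $U_i$ and total cost $r=\sum_iI(Y_i;U_i|X)$. Regard them as a design with $J$ uniform on $[L]$. Let $A$ be an independent uniform $k$-subset, where $1\le k\le\delta L$. There are constants $c,C>0$, depending only on $(p,W)$, such that for every $x\ne x'$:

1. every estimate of $X$ from $(A,U_A)$ errs with probability at least
$$c\exp\Big(-L\max_{\lambda,\tau}\Phi_\delta^{x,x'}(\lambda,\tau)-C\sqrt r\Big);$$
2. for every $\lambda$, we have $L\max_\tau\Phi_\delta^{x,x'}(\lambda,\tau)\le L\Phi_\delta^{x,x'}(\lambda,0)+Cr^2/L$.

*Proof.* See Appendix D. ∎

#### 3) Establishing the converse

The design in Lemma V.1 has $I(Y;U|X,J)=r/L$. By the definition of $E^*$, some pair $x\ne x'$ satisfies $L\max_{\lambda,\tau}\Phi_\delta^{x,x'}\le E^*r$. This also holds when $r=0$, since then every $\chi_i$ equals $1$. Hence (9) gives, for every $L$,
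$$D\ge\frac c{2(R+1)}\exp\big(-E^*(R+1)-C\sqrt{R+1}\big).$$
Now choose the pair using the definition of $E^\infty$ instead, and apply part 2. The same bound then holds with $E^*(R+1)$ replaced by $E^\infty(R+1)+C(R+1)^2/L$. Letting $L\to\infty$ proves the second converse. ∎

### C. Proof of the achievability

#### 1) Global rule

Use Lemma IV.3 with any exchangeable $\mathbf J$. Let $P_e$ be the error probability of the optimal estimate of $X$ from $(\mathbf J,U_A)$. It is the same for all $k$-sets $A$. With probability tending to one, each of these estimators, applied letter by letter to the true $U_A^n$, has distortion at most $P_e+\varepsilon$.

The decoder computes the same estimates from $\hat U_A^n$. It finds a set $H'$ of $L-M$ agents whose $k$-subsets give sequences at pairwise normalized Hamming distance at most $2(P_e+\varepsilon)$. It outputs any one of those sequences.

Such an $H'$ exists, because an honest set qualifies. Every $H'$ contains an honest $k$-subset, so the output has distortion at most $3(P_e+\varepsilon)$. Distortion $3P_e$ is thus achievable, and the Chernoff bound gives
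$$P_e\le\sum_{x\ne x'}\min_\lambda\mathbb E\prod_{i\in A}\chi_{J_i}(\lambda).\tag{10}$$

#### 2) Local rule and performance analysis

Fix a design, and write $I=I(Y;U|X,J)$.

For $D^*$, let $\mathbf J$ be a uniform permutation of a vector whose empirical law tends to $P_J$ as $L\to\infty$. The required rate is $LI+o(L)$, since $I(X;U_{[L]}|\mathbf J)\le\log|\mathcal X|$. By (14) in Appendix D, the expectation in (10) is at most $\exp(-L\Phi_\delta^{x,x'}(\lambda,\tau)+o(L))$ for each fixed $\lambda,\tau$. Taking $L\sim R/I$ and optimizing the design achieves $E^*$.

For $D^\infty$, permute instead a vector with $m$ active entries, whose empirical law tends to $P_J$ as $m\to\infty$. The other $L-m$ entries select a channel with constant output. For large $L$, the required rate is $mI+o(m)$. As $L\to\infty$ with $m$ fixed, the active entries fall in $A$ independently with probability $\delta$. The expectation in (10) therefore tends to $\exp(-m\Phi_\delta^{x,x'}(\lambda,0)+o(m))$. Taking $m\sim R/I$ and optimizing the design achieves $E^\infty$. ∎

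## VI. Conclusions

We have determined the first-order behavior of both Byzantine CEO problems for every $\beta<1/2$. In the discrete problem, $M$ traitors cost as much in the exponent as $2M$ random erasures. In the Gaussian problem with $\beta<1/3$, the best attack leaves the law of the messages unchanged and costs more than $2M$ erasures.

These results concern large sum rate, and the Gaussian code takes $L$ very large compared with $R$. We have not determined the rate region for fixed $L$, or the exponent for channels $W$ with zero entries.

## Appendix A. Proofs of Lemmas IV.2 and IV.3

*Proof of Lemma IV.2.* We use Knothe's triangular map [14]. The inequality is a form of the above-tangent property of entropy [15].

Let $F(x)$ be the vector of conditional distribution functions $F_t(x_t|x^{t-1})$. It is a bijection onto $(0,1)^n$ that carries $p$ to the uniform law. Hence $T(x)=F^{-1}(\mathbf 1-F(x))$ is a $p$-preserving involution. Its coordinate $T_t$ depends only on $x^t$, and
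$$-\frac{\partial T_t}{\partial x_t}=\frac{p(x_t|x^{t-1})}{p(T_t|T^{t-1})}=:g_t>0.$$

The marginals of $p$ are bounded and have finite second moments, so their entropies are finite. Since $T(X)$ and $X$ have the same law, $\mathbb E\log g_t=0$. Jensen's inequality gives $\mathbb Eg_t\ge1$.

Let $T_t^{(a)}$ be $T_t$ clipped to $[-a,a]$. Integration by parts in $x_t$ gives
$$\mathbb E[T_t^{(a)}\rho_t]=-\mathbb E[g_t\mathbf 1\{|T_t|<a\}].$$
Let $a\to\infty$, using dominated convergence on the left and monotone convergence on the right. Then $\mathbb E[T_t\rho_t]\le-1$, and we sum over $t$. The identity $\mathbb E\langle X,\rho\rangle=n$ also follows by integration by parts. ∎

*Proof of Lemma IV.3.* The strong functional representation lemma [18] states that for any pair $(Y,V)$ with $I(Y;V)<\infty$, one can write $V=g(Y,Z)$ with $Z$ independent of $Y$ and
$$H(V|Z)\le I(Y;V)+\log(I(Y;V)+1)+O(1).$$
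Apply it to $V_i=U_i^l$ for each value of $J_i^l$, with independent public variables $Z_i$. With $\Theta=(\mathbf J^l,Z_{[L]})$, we obtain
$$H(V_i|\Theta)\le l\,I(Y_1;U_1|J_1)+O(\log l).$$

Let $|A|=k$. The quantity $\sum_{i\in A}H(V_i|\Theta)-H(V_A|\Theta)$ is the divergence, given $\mathbf J^l$, of the joint law of $(V_i,Z_i)_{i\in A}$ from the product of its marginals. Discarding the $Z_i$ shows that it is at least $l[kI(X;U_1|J_1)-I(X;U_A|\mathbf J)]$. Therefore, for large $l$ and some $\varepsilon>0$,
$$H(V_A|\Theta)/k<lR/L-\varepsilon.$$
By exchangeability, the chain-rule terms of $H(V_A|\Theta)$ are nonincreasing. Thus $H(V_B|V_{A\setminus B},\Theta)<|B|(lR/L-\varepsilon)$ for all nonempty $B\subseteq A$.

Each agent randomly bins $n'$ successive values of $V_i$ into $\lfloor e^{n'lR/L}\rfloor$ bins. Call a tuple $v_A^{n'}$ *likely* if, for all nonempty $B\subseteq A$,
$$-\log P(v_B^{n'}|v_{A\setminus B}^{n'},\Theta^{n'})\le n'|B|(lR/L-\varepsilon).$$
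The true tuple is likely with probability tending to one. At most $e^{n'|B|(lR/L-\varepsilon)}$ likely tuples differ from it exactly on $B$. By a union bound, with probability tending to one, the true tuple is the only likely tuple in its bins, for every $k$-set $A$.

To decode agent $i$, find a set $H'\ni i$ of size $L-M$, and sequences in its received bins, such that all $k$-subtuples are likely. Output the $i$th sequence, or a default if there is no solution. If $i$ is honest, a solution exists. Any solution contains an honest $k$-set that includes $i$, and uniqueness on that set makes the output correct. ∎

## Appendix B. Proof of Lemma IV.4

Draw the codewords i.i.d. from $p(u)$. The comparison below is a soft-covering argument of the kind used for likelihood encoders [16]. Write $\Lambda(u,x)=p(u|x)/p(u)$.

*The limit $L\to\infty$.* For a fixed codebook, the law of $\mathbf j$ given $X=x$ converges to
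$$e^{-mZ(x)}\frac{(m/K)^N}{N!}\prod_{l=1}^N\Lambda(u_{j_l},x).\tag{11}$$
The probabilities before the limit are at most $C^N/N!$, uniformly in $x$ and $L$, for some $C$ depending on the codebook. By dominated convergence, $I(X;\mathbf j)$ and the probability of typicality converge as well. Moreover, $I(X;U_{[L]})=I(X;\mathbf j)$, since the set of reporting agents is uniform given $(X,\mathbf j)$. Let $\mathsf P$ be the law of $(X,\mathcal C,\mathbf j)$ defined by (11).

The silent symbol contributes $O(L^{-2})$ to $I(Y_1;U_1|X)$. Hence
$$L\,I(Y_1;U_1|X)\to\frac mK\sum_j\mathbb E\left[\frac{p(u_j|Y_1)}{p(u_j)}\log\frac{p(u_j|Y_1)}{p(u_j|X)}\right].$$
The average of this limit over codebooks is $\frac{md}2\log\frac s{s-\sigma^2}$.

*A planted law.* Under $\mathsf P^\circ$, let $N$ be Poisson with mean $m$, and let the $j_l$ be i.i.d. uniform, all independently of $X$. Draw the listed codewords independently from $p(u|X)$ and the others from $p(u)$. When the indices are distinct, $d\mathsf P/d\mathsf P^\circ=e^{-m(Z(X)-1)}$.

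If $u$ is drawn from $p(u|X)$, then $\log\Lambda(u,X)=d\iota+O_P(\sqrt d)$. Under $\mathsf P$, split each term of $Z(X)$ according to whether $\Lambda\le\exp(d\iota+d^{2/3}/2)$. The part above this threshold has mean $o(1)$. The part below it has conditional variance at most $\exp(-d^{2/3}/2)$ given $X$. Thus
$$\mathbb E_{\mathsf P}|Z(X)-1|\to0\quad\text{as }d\to\infty.$$
Planting changes $N$ terms of $Z(X)$, each by $o_P(1)$. So $Z(X)\to1$ in probability under $\mathsf P^\circ$ too. The indices are distinct with probability tending to one, and therefore $\|\mathsf P-\mathsf P^\circ\|_{TV}\to0$.

*Typicality.* Under $\mathsf P^\circ$, property (T1) holds with probability tending to one by Chebyshev's inequality. An isotropic Gaussian vector has more than a fraction $z$ of its squared norm in a fixed plane with probability $(1-z)^{(d-2)/2}$. So (T2) fails with probability at most
$$\mathbb E[2^N]\,K\left(\frac s{1+s}-\eta\right)^{(d-2)/2}.$$
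This tends to zero, because $d\eta=d^{3/4}$ dominates $d^{2/3}$. Both conclusions transfer to $\mathsf P$.

*Mutual information.* Under the planted law,
$$I(X;\mathbf j|\mathcal C)\le I(X;\mathcal C|\mathbf j)\le\mathbb E\tfrac d2\log(1+N/s)\le\tfrac d2\log(1+m/s).$$
Couple the two laws so that they agree outside an event $F$ of vanishing probability. Let $B$ denote either $\mathcal C$ or $(X,\mathcal C)$. Conditioning on $\mathbf 1_F$ shows that the two values of $H(\mathbf j|B)$ differ by at most
$$\log2+\max_{\mathsf P,\mathsf P^\circ}\big(H(N)+\mathbb E[N\mathbf 1_F]\log K\big).$$
Under both laws, $N$ has mean $m$ and converges in law to a Poisson variable of mean $m$. It is therefore uniformly integrable and has bounded entropy. The difference is thus $o(d)$, and
$$I_{\mathsf P}(X;\mathbf j|\mathcal C)\le\tfrac d2\log(1+m/s)+o(d).$$

*Choosing the codebook.* The limit as $L\to\infty$ of the left side of item 1 is a nonnegative function of $\mathcal C$ with mean at most $dR_0+o(d)$. By Markov's inequality, it is at most $(1+\varepsilon/2)dR_0$ with probability bounded away from zero. Items 2 and 3 hold strictly in that limit, with probability tending to one over $\mathcal C$. Some codebook therefore satisfies all three. ∎

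## Appendix C. Proof of Lemma IV.5

Delete the vertices that lie in no admissible set, and let $N$ vertices remain. The right side of (7) increases with $N_+$, so we may take $N_+=N$. Write $\int$ for $N^{-1}\sum_i$, and put
$$h=N_-/N,\qquad b=1-h,\qquad\delta_0=1-2b,\qquad z_i=|\Gamma(i)|/N.$$
Every vertex lies in an admissible set, so $z_i\le b$. If $b=0$, uniform weights work. Assume $b>0$.

### 1) A balanced fractional matching

Choose edge weights $x_{ij}\ge0$ with loads $\alpha_i=\sum_jx_{ij}\le1$ that minimize $\sum_ir_i^2$, where $r_i=1-\alpha_i$. The resulting level structure is that of the matching skeleton in [17]. Put
$$\mu=\tfrac12\int\alpha,\qquad a=\int r\alpha,\qquad c=\int rz.$$
The complement $S$ of an admissible set is a vertex cover, so $\int_S\alpha\ge\mu$. Hence
$$0\le\int_Sr\le b-\mu.\tag{12}$$

Suppose that $r_i>0$ and $j\in\Gamma(i)$. Then $r_j=0$, since otherwise we could increase $x_{ij}$. Also, $x_{i'j}>0$ implies $r_{i'}\ge r_i$, since otherwise we could move weight from $i'j$ to $ij$.

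It follows that for $t>0$ the set $I_t=\{i:r_i\ge t\}$ is independent, and its neighbors are fully matched into it. Therefore
$$|\Gamma(I_t)|/N=\int_{I_t}\alpha\le\mu.$$
We draw three consequences.

* If $r_i>0$, then taking $t=r_i$ gives $z_i\le\mu$ and $r_iz_i\le a$.
* Counting edges from the side of $\Gamma(I_t)$ gives $\int_{I_t}z\le b\int_{I_t}\alpha$. Integrating over $t\in(0,1]$ gives $c\le ba$.
* Each $\Gamma(j)$ lies in the complement of an admissible set, and at most $\mu N$ vertices $j$ have a neighbor with $r_i>0$. Summing (12) over these $j$ gives $c\le\mu(b-\mu)\le b(b-\mu)$.

### 2) The weights

Define
$$v_i=r_i(1-z_i/h),\qquad V=\int v=1-2\mu-c/h,\qquad w_i=\frac{v_i}{NV}.$$
The support of $w$ is independent. We have $V\le1$ and
$$V-\delta_0=2(b-\mu)-\frac ch\ge\frac{c(2h-b)}{bh}\ge0.\tag{13}$$

Let $\mathcal L$ be $N$ times the left side of (7), and put $g=\int v(1-v)$. Since $|H\setminus\Gamma(i)|\ge N(h-z_i)$, inequality (12) and the equality in (13) give
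$$\mathcal L\le\frac{V-g}{V^2}+\frac{4(b-\mu)}{hV}=\frac2h+\frac{3b-1}{hV}+\frac{2cV/h^2-g}{V^2}.$$
It remains to bound $g$ from below.

Suppose first that $V\ge b$. Expanding $v(1-v)$ and using the first two consequences,
$$g=\int\Big(r\alpha+\frac{rz}h-\frac{2r\alpha z}h-\frac{r^2z^2}{h^2}\Big)\ge\frac ch+a\Big(1-\frac{2\mu}h-\frac c{h^2}\Big)=\frac ch+\frac{a(V-b)}h\ge\frac{cV}{bh}.$$
Therefore
$$\frac{2cV}{h^2}-g\le\frac{(3b-1)cV}{bh^2}.$$

Suppose next that $V<b$. By (13), this forces $b>1/3$. Since $1-z/h\ge\delta_0/h$, we have pointwise
$$v(1-v)=\Big(1-\frac zh\Big)\Big(r\alpha\Big(1-\frac zh\Big)+\frac{rz}h\Big)\ge\frac{\delta_0}{h^2}(\delta_0r\alpha+rz).$$
Thus $g\ge\delta_0c/(bh)\ge\delta_0cV/(b^2h)$. Using $2b^2-\delta_0h=3b-1$, we get
$$\frac{2cV}{h^2}-g\le\frac{(3b-1)cV}{b^2h^2}.$$

### 3) Conclusion

If $b\le1/3$, only the first case occurs. Since $3b-1\le0$ and $V\le1$,
$$\mathcal L\le\frac2h+\frac{3b-1}h=\frac4h-3.$$

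If $b>1/3$, both cases give
$$\mathcal L\le\frac2h+\frac{3b-1}{hV}\Big(1+\frac c{b^2h}\Big).$$
Now $b(2h-b)-\delta_0=(3b-1)(1-b)>0$, so (13) implies $V\ge\delta_0(1+c/(b^2h))$. Hence
$$\mathcal L\le\frac2h+\frac{3b-1}{h\delta_0}=\frac1{\delta_0}.$$
Dividing by $N$ proves (7). ∎

## Appendix D. Proof of Lemma V.1

Fix $x\ne x'$. Let $P_i,P_i'$ be the laws of $U_i$ under $x,x'$. Put $\ell_i=\log(P_i/P_i')$, $I_i=I(Y_i;U_i|X)$, and $\omega=\min W(y|x)$. The constant $C$ depends only on $(p,W)$ and may change from line to line.

*Single-channel bounds.* We have $\omega\le P_i/P_i'\le1/\omega$, so $\omega\le\chi_i\le1$. For any $y$, both $D(Q_i(\cdot|y)\|P_i)$ and $D(Q_i(\cdot|y)\|P_i')$ are at most $CI_i$. Divergence dominates squared Hellinger distance, so the triangle inequality gives
$$\sum_u\big(\sqrt{P_i}-\sqrt{P_i'}\big)^2\le CI_i.$$
Since the likelihood ratios are bounded, it follows that, uniformly in $\lambda$,
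$$1-\chi_i\le CI_i,\qquad\mathbb E_\lambda\ell_i^2\le CI_i.$$
Here $\mathbb E_\lambda$ uses the law $P_i^\lambda P_i'^{\,1-\lambda}/\chi_i$. For any design, $\Phi_\delta\le\delta\,\mathbb E[-\log\chi_J]$, so the first bound also shows that $E^*$ is finite.

*Reduction to a moment.* We follow the tilting method of [19]. Let $P,P'$ be the laws of $(A,U_A)$ under $x,x'$, and put
$$\ell=\log\frac P{P'},\qquad G(\lambda)=\mathbb E\prod_{i\in A}\chi_i(\lambda).$$
Since $G(0)=G(1)=1$, we can choose $\lambda\in(0,1)$ with $G'(\lambda)=0$. Under the tilted law $P^\lambda P'^{\,1-\lambda}/G(\lambda)$, the variable $\ell$ has mean zero. By Jensen's inequality,
$$\sum\min(P,P')\ge G(\lambda)\,\mathbb E_\lambda e^{-|\ell|}\ge G(\lambda)\exp\big(-\sqrt{\mathrm{Var}_\lambda\ell}\big).$$

Under the tilted law, $A$ has probability proportional to $\prod_{i\in A}\chi_i$. Newton's inequalities for elementary symmetric polynomials show that its membership indicators have nonpositive covariances. Their covariance matrix has zero row sums and diagonal entries at most $1/4$, so its norm is at most $1/2$. Conditioning on $A$ then gives
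$$\mathrm{Var}_\lambda\ell\le\sum_i\mathbb E_\lambda\ell_i^2\le Cr.$$
The error probability is at least $\min_xp(x)\sum\min(P,P')$, and hence at least $cG(\lambda)e^{-C\sqrt r}$.

*Evaluating the moment.* Put $\gamma=k/L$ and $\zeta_i=1-\gamma+\gamma e^\tau\chi_i$. Let $B_\tau$ be a sum of independent Bernoulli variables with means $\gamma e^\tau\chi_i/\zeta_i$. Expanding over $k$-subsets gives
$$G(\lambda)=e^{-L\Phi_\gamma(\lambda,\tau)}\frac{\mathbb P(B_\tau=k)}{\mathbb P(\mathrm{Bin}(L,\gamma)=k)}\le(L+1)e^{-L\Phi_\gamma(\lambda,\tau)}.\tag{14}$$

The function $\Phi_\gamma$ is strictly concave in $\tau$. Its maximizer $\tau^*$ lies in $[0,\log(1/\omega)]$ and satisfies $\mathbb EB_{\tau^*}=k$. Equivalently,
$$\sum_i\frac{e^{\tau^*}\chi_i-1}{\zeta_i}=0.\tag{15}$$
Hoeffding [20, Theorem 5] showed that among sums of $L$ independent Bernoulli variables with integer mean $k$, the binomial minimizes the probability of the value $k$. Hence
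$$G(\lambda)\ge\exp\big(-L\max_\tau\Phi_\gamma(\lambda,\tau)\big).$$
By (15), the derivative of $\max_\tau\Phi_\gamma$ with respect to $\gamma$ equals $\tau^*\ge0$. We may therefore replace $\gamma$ by $\delta\ge\gamma$, which proves part 1.

For part 2, take $\gamma=\delta$. At $\tau^*$ we have $\zeta_i\in[\omega,1/\omega]$, so (15) gives
$$\tau^*\le\frac1{\omega^3L}\sum_i(1-\chi_i)\le\frac{Cr}L.$$
Also, $\partial_\tau\Phi_\delta(\lambda,0)\le L^{-1}\sum_i(1-\chi_i)\le Cr/L$. Concavity in $\tau$ completes the proof. ∎
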